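\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\ex}{\,\|\,}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\numberwithin{equation}{section}

\title{On the cyclotomic factors of Fekete polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11C08, 11M06 (primary), 11L05, 11R18 (secondary)}
\keywords{Fekete polynomials, cyclotomic factors, special values of Dirichlet $L$-functions}

\begin{document}

\begin{abstract}
Given a Dirichlet character $\chi$ modulo $q$, we determine the exact power of every cyclotomic polynomial $\Phi_n$ that divides the Fekete polynomial
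\[
F_\chi(x):=\sum_{a=1}^{q-1}\chi(a)x^a .
\]
For characters of order $1$, $2$, $3$, $4$ or $6$ this gives all the zeros of $F_\chi$ at roots of unity. If $\chi$ is primitive, then a factor $\Phi_n$ with $n\nmid q$ can occur only for $n\in\{2,6,12\}$, a repeated factor only for ten values of $n$, and no multiplicity exceeds $3$. For quadratic characters each case is decided by the sign of the discriminant and a congruence.
\end{abstract}

\maketitle

\section{Introduction}
Let $\chi$ be a Dirichlet character modulo $q\geq2$. Its Fekete polynomial $F_\chi$ is the numerator of the rational function
\[
G_\chi(x):=\sum_{a\geq1}\chi(a)x^a=\frac{F_\chi(x)}{1-x^q}.
\]
For a fundamental discriminant $\Delta$ we write $\kappa_\Delta$ for the Kronecker symbol $(\frac\Delta\cdot)$ and $F_\Delta$ for its Fekete polynomial. If $\chi$ is primitive, the values of $F_\chi$ at the $q$-th roots of unity are Gauss sums. It follows that $F_\chi$ is divisible by the cyclotomic polynomial $\Phi_n$ for each proper divisor $n$ of $q$, and is coprime to $\Phi_q$.

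These polynomials go back to Fekete and P\'olya~\cite{FP}. For prime $q$ and quadratic $\chi$, Conrey, Granville, Poonen and Soundararajan~\cite{CGPS} proved that asymptotically just over half of the zeros lie on the unit circle. Min\'a\v c, Nguyen and T\^an~\cite{MNT1,MNT2} studied the factorization of $F_\Delta$ over $\Q$ and, for several families of discriminants, made conjectures on what remains after certain cyclotomic factors are removed. In~\cite{MNT2} they examined the multiplicity of $\Phi_n$ for some small $n$, and found factors that Gauss sums do not explain. For instance,
\[
F_{-20}(x)=x(1+x^2)(1+x^6)(1-x^{10})
\]
is divisible by $\Phi_4^2$ and by $\Phi_{12}$. Chidambaram, Min\'a\v c, Nguyen and T\^an~\cite{CMNT} considered principal characters, and gave sufficient conditions for a cyclotomic factor. To our knowledge, the problem of finding \emph{all} the cyclotomic factors has remained open in both settings.

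In this paper we solve this problem for every Dirichlet character. We begin with quadratic characters. Some entries of the following table, with $n$ small, are contained in~\cite{MNT1,MNT2}; the main assertion is that the table is complete.

\begin{theo}\label{quad}
Let $\Delta\neq1$ be a fundamental discriminant, let $D=|\Delta|$ and let $\zeta$ be a root of unity of order $n\neq D$. Then the order of vanishing of $F_\Delta$ at $\zeta$ is $\nu+1$ if $n\mid D$, and $\nu$ if $n\nmid D$, where $\nu$ is as follows. If $n=4$, $\Delta>0$ and $\Delta\equiv28\md{32}$, then $\nu=2$. In the cases
\[
\begin{array}{c|l}
n&\text{condition}\\ \hline
1,\,2&\Delta>0\\
3,\,6&\Delta>0,\ \Delta\equiv6\md 9\\
4&\Delta<0,\ \Delta\equiv0\md4\\
8&D\equiv56\md{64}\\
12&\Delta>0,\ \Delta\equiv28\md{32}\\
12&\Delta<0,\text{ and }\Delta\equiv12\md{32}\text{ or }\Delta\equiv12\md{36}\\
20&D\equiv220\text{ or }380\md{800}\\
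24&D\equiv120\md{576}
\end{array}
\]
we have $\nu=1$. In all other cases $\nu=0$.
\end{theo}

For example, $\Phi_6\mid F_{33}$, $\Phi_4^3\Phi_{12}\mid F_{28}$ and $\Phi_{20}^2\mid F_{220}$. If $D$ is prime, then no root of unity other than $\pm1$ is a zero of $F_\Delta$.

To state the general result we need some notation. Throughout, $\ell$ denotes a prime. For a character $\psi$ we write $f_\psi$ for its conductor, $\psi^*$ for the primitive character inducing it, and $\psi_\ell$ for its $\ell$-component, viewed as a character of $\Z_\ell^\times$. Let
\[
\nu_\chi(n):=\min\{\ord_\zeta G_\chi : \zeta\text{ has order }n\}.
\]
The exponent of the largest power of $\Phi_n$ dividing $F_\chi$ in $\C[x]$ is then $\nu_\chi(n)+1$ if $n\mid q$, and $\nu_\chi(n)$ otherwise. We call a character $\psi$ modulo $n$ \emph{admissible} if $\psi_\ell$ has conductor $\ell^a$ whenever $\ell^a\ex n$, $a\geq2$ and $\ell\mid q$. Admissible characters always exist. We put
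\[
X_\chi(n):=\{(\chi\overline\psi)^* : \psi\text{ admissible modulo }n\},
\]
and we say that $\xi\in X_\chi(n)$ is \emph{good} if $\xi$ is odd and $\xi(\ell)\neq1$ for all $\ell\mid q$.

\begin{theo}\label{gen}
Let $\chi$ be any character modulo $q\geq2$ and let $n\geq1$. If $f_\chi\mid n\mid q$ and $n/f_\chi$ is squarefree and coprime to $f_\chi$, then $\nu_\chi(n)=-1$. Otherwise,
\[
\nu_\chi(n)=
\begin{cases}
0&\text{if $X_\chi(n)$ contains a good character,}\\
1&\text{if it contains an even character but no good one,}\\
2&\text{if it contains neither.}
\end{cases}
\]
Moreover, if $\chi$ has order $1$, $2$, $3$, $4$ or $6$, then $\ord_\zeta G_\chi=\nu_\chi(n)$ for every $\zeta$ of order $n$.
\end{theo}

For the polynomials of~\cite{CMNT} this takes the following form.

\begin{corol}\label{princ}
Let $\chi$ be the principal character to a squarefree modulus $q\geq2$. Then $\Phi_n\mid F_\chi$ if and only if $n\nmid q$ and every odd admissible character $\psi$ modulo $n$ satisfies $\psi^*(\ell)=1$ for some $\ell\mid q$. All these factors are simple, with one exception: if $q$ is even and has a prime factor $\ell\equiv1\md4$, then $\Phi_4$ has multiplicity $2$.
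\end{corol}

For primitive characters the criterion of Theorem~\ref{gen} can be solved explicitly.

\begin{theo}\label{prim}
Let $\chi$ be primitive modulo $q\geq3$, let $n\neq q$, and let $\eta$ be the primitive character $\prod_{\ell\nmid n}\chi_\ell$. If $n=4$, $4\ex q$, $\eta$ is odd and $\eta(2)=1$, then $\nu_\chi(n)=2$. We have $\nu_\chi(n)=1$ in the following cases:
\begin{enumerate}
\item[(a)] $n\in\{1,2\}$ and $\chi$ is even;
\item[(b)] $n\in\{3,6\}$, $3\ex q$, $\chi$ is even and $(\chi\kappa_{-3})^*(3)=1$;
\item[(c)] $n=4$, $4\mid q$ and $\chi$ is odd;
\item[(d)] $n=8$, $8\ex q$, $\eta$ is odd and $\eta(2)=1$;
\item[(e)] $n=12$, $4\mid q$, and the odd character $\xi$ among $(\chi\kappa_{-4})^*$ and $(\chi\kappa_{12})^*$ satisfies $\xi(\ell)=1$ for some $\ell\mid(6,q)$;
\item[(f)] $n=20$, $4\ex q$, $5\ex q$, $\eta$ is odd, $\eta(2)=-1$ and $\eta(5)=1$;
\item[(g)] $n=24$, $8\ex q$, $3\ex q$, $\eta$ is even and $\eta(2)=\eta(3)=-1$;
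\item[(h)] $n=36$, $4\ex q$, $9\ex q$, $\eta$ is odd and $\eta(2)\chi_3(4)=\eta(3)=1$.
\end{enumerate}
In all other cases $\nu_\chi(n)=0$.
\end{theo}

If the order of $\chi$ is not $1$, $2$, $3$, $4$ or $6$, then $F_\chi$ might vanish at some, but not all, of the roots of $\Phi_n$. We are not able to exclude this in general. For prime moduli we show that it is rare, and we relate it to a question of Baker~\cite[p.~48]{Bak}: for every modulus, are the values $L(1,\theta)$ at the non-principal characters $\theta$ linearly independent over $\Q$?

\begin{theo}\label{other}
For an odd prime $p$, let $E(p)$ be the set of non-principal characters $\chi$ modulo $p$ such that $F_\chi$ vanishes at a root of unity other than $\pm1$. Any such root of unity has order at most $2\log p+2$, and $|E(p)|=o(p)$ as $p\to\infty$. If Baker's question has a positive answer, then $E(p)$ is empty for every $p$.
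\end{theo}

The method behind Theorem~\ref{gen} is the one by which Chowla~\cite{Cho} and Baker, Birch and Wirsing~\cite{BBW} treated linear relations among cyclotomic quantities. One passes from a single relation to all its Galois conjugates, separates the resulting system by characters, and uses the non-vanishing of Dirichlet $L$-values. Girstmair~\cite{Gir} developed this systematically for cotangent numbers. Conditions like the one in Corollary~\ref{princ} also occur in Hyde's work~\cite{Hyd} on the cyclotomic factors of necklace polynomials.

We end the introduction with the identity that carries out this separation. Write $\e(x):=e^{2\pi ix}$. For a root of unity $\zeta$ and a character $\psi$ modulo $n$, let
\[
L(s,\chi,\zeta):=\sum_{a\geq1}\frac{\chi(a)\zeta^a}{a^s},\qquad
Z(s,\psi):=\sum_{b\md n}\psi(b)\,L(s,\chi,\e(b/n)).
\]
Both series have periodic coefficients, so they continue analytically to $\C\setminus\{1\}$.

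\begin{prop}\label{euler}
Let $h=n/f_\psi$, let $\xi=(\chi\overline\psi)^*$ and let $\tau(\psi^*)$ be the Gauss sum of $\psi^*$. Then
\begin{equation}\label{Z}
Z(s,\psi)=\tau(\psi^*)\,P_\psi(s)\,L(s,\xi)\prod_{\ell\mid q}\bigl(1-\xi(\ell)\ell^{-s}\bigr),
\end{equation}
where, with the convention $0^0=1$,
\[
P_\psi(s):=\prod_{\ell^j\ex h,\ j\geq1}\bigl(\chi(\ell)\ell^{1-s}\bigr)^{j-1}\bigl(\chi(\ell)\ell^{1-s}-\psi^*(\ell)\bigr).
\]
\end{prop}

\section{The series $Z(s,\psi)$}

\begin{proof}[Proof of Proposition~\ref{euler}]
Write $f=f_\psi$. Since $\psi(b)=\psi^*(b)\sum_{r\mid(b,h)}\mu(r)$, we have
\[
\sum_{b\md n}\psi(b)\e\Bigl(\frac{ab}n\Bigr)
=\sum_{dr=h}\mu(r)\psi^*(r)\sum_{c\md{fd}}\psi^*(c)\e\Bigl(\frac{ac}{fd}\Bigr).
\]
Replacing $c$ by $c+f$ shows that the inner sum vanishes unless $d\mid a$. If $d\mid a$ it equals $d\,\tau(\psi^*)\overline{\psi^*}(a/d)$, because $\psi^*$ is primitive. We multiply by $\chi(a)a^{-s}$ and sum over $a$. For $\Re(s)>1$ this gives
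\[
Z(s,\psi)=\tau(\psi^*)\Bigl(\sum_{dr=h}\mu(r)\psi^*(r)\chi(d)d^{1-s}\Bigr)
\sum_{m\geq1}\frac{\chi(m)\overline{\psi^*}(m)}{m^s}.
\]
The finite sum is a convolution of multiplicative functions evaluated at $h$, and equals $P_\psi(s)$. Finally, $\chi(m)\overline{\psi^*}(m)$ is $\xi(m)$ if $(m,q)=1$, and is $0$ otherwise.
\end{proof}

We shall use the following classical consequence of the functional equation and of the non-vanishing of $L(k+1,\overline\xi)$; see~\cite[Chapter~4]{Was}. If $\xi$ is primitive and $k\geq0$ is an integer, then $L(-k,\xi)\neq0$ if and only if $\xi(-1)=(-1)^{k+1}$, or $k=0$ and $\xi$ is trivial.

\begin{lemma}\label{nonzero}
Let $k\geq0$ be an integer and let $\xi=(\chi\overline\psi)^*$. Then $Z(-k,\psi)\neq0$ if and only if $\psi$ is admissible and one of the following holds:
\begin{enumerate}
\item[(i)] $k=0$ and $\xi$ is good;
\item[(ii)] $k\geq1$ and $\xi(-1)=(-1)^{k+1}$.
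\end{enumerate}
\end{lemma}
\begin{proof}
We examine the factors of~\eqref{Z}. The Gauss sum is non-zero. Let $\ell^j\ex h$ with $j\geq1$. If $\ell\nmid q$, then $|\chi(\ell)\ell^{1+k}|>1$, so the factor of $P_\psi(-k)$ at $\ell$ is non-zero. If $\ell\mid q$, this factor is non-zero exactly when $j=1$ and $\ell\nmid f_\psi$, that is, when $\ell^2\nmid n$. Hence $P_\psi(-k)\neq0$ if and only if $\psi$ is admissible.

For $k\geq1$ the factors $1-\xi(\ell)\ell^k$ do not vanish, which gives (ii). For $k=0$ their product is non-zero if and only if $\xi(\ell)\neq1$ for all $\ell\mid q$. As $q\geq2$, this excludes the trivial character, and we obtain (i).
\end{proof}

\begin{lemma}\label{laurent}
Let $\zeta$ be a root of unity which is not a pole of $G_\chi$. Then $\ord_\zeta G_\chi$ is the least $k\geq0$ such that $L(-k,\chi,\zeta)\neq0$.
\end{lemma}
\begin{proof}
Let $M$ be a period of $c(a):=\chi(a)\zeta^a$. By the generating function of the Bernoulli polynomials, for small $t>0$ we have
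\[
G_\chi(\zeta e^{-t})=\sum_{a=1}^M\frac{c(a)e^{-at}}{1-e^{-Mt}}
=-\sum_{j\geq0}\frac{(-Mt)^{j-1}}{j!}\sum_{a=1}^Mc(a)B_j\Bigl(\frac aM\Bigr).
\]
The term $j=0$ vanishes, since there is no pole. The Hurwitz zeta-function with parameter $y\in(0,1]$ takes the value $-B_{k+1}(y)/(k+1)$ at $-k$ (see~\cite[Theorem~4.2]{Was}). Therefore
\[
G_\chi(\zeta e^{-t})=\sum_{k\geq0}L(-k,\chi,\zeta)\frac{(-t)^k}{k!}.\qedhere
\]
\end{proof}

\section{The vanishing of $F_\chi(\zeta)$}

\begin{lemma}\label{galois}
If $\chi$ has order $1$, $2$, $3$, $4$ or $6$, then $\ord_\zeta G_\chi$ depends only on the order of the root of unity $\zeta$.
\end{lemma}
\begin{proof}
Let $\zeta$ have order $n$. The field $K$ generated by the values of $\chi$ is $\Q$ or imaginary quadratic. Hence $H:=\Gal(K(\zeta)/K)$, viewed as a subgroup of $(\Z/n\Z)^\times$, is either the whole group or a subgroup of index $2$ not containing $-1$. Since $G_\chi\in K(x)$, it has the same order at $\zeta$ and at $\zeta^b$ for $b\in H$. Since $G_\chi(1/x)=-\chi(-1)G_\chi(x)$, it also has the same order at $\zeta^b$ and at $\zeta^{-b}$.
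\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
The poles of $G_\chi$ are simple and lie at $q$-th roots of unity. Let $n\mid q$ and $(b,n)=1$. By the evaluation of imprimitive Gauss sums~\cite[Theorem~9.12]{MV}, we have $F_\chi(\e(b/n))=0$ if $f_\chi\nmid n$, and
\[
F_\chi(\e(b/n))=\overline{\chi^*}(b)\,\chi^*(n/f_\chi)\,\mu(n/f_\chi)\,\frac{\varphi(q)}{\varphi(n)}\,\tau(\chi^*)
\]
if $f_\chi\mid n$. Thus $G_\chi$ has a pole at a root of $\Phi_n$ exactly in the case stated.

In the remaining cases, Lemma~\ref{laurent} and Fourier inversion on $(\Z/n\Z)^\times$ show that $\nu_\chi(n)$ is the least $k\geq0$ such that $Z(-k,\psi)\neq0$ for some $\psi$. By Lemma~\ref{nonzero}, such a $\psi$ exists for $k=0$, $1$ or $2$ if and only if $X_\chi(n)$ contains a good, an even or an odd character, respectively. As $X_\chi(n)$ is not empty, the formula follows. The last assertion is Lemma~\ref{galois}.
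\end{proof}

For $\ell^a\ex n$ with $a\geq1$, let $A_\ell$ be the set of $\ell$-components of admissible characters. It consists of the characters of conductor $\ell^a$ if $\ell\mid q$ and $a\geq2$, and of all characters modulo $\ell^a$ otherwise. The components of an admissible character can be chosen independently. Counting characters, we see that
\begin{equation}\label{two}
A_\ell\text{ has at least two elements of each parity if }\ell^a\notin\{2,3,4,8\}.
\end{equation}
Both parities also occur if $\ell^a\in\{3,8\}$, or if $\ell^a=4$ and $q$ is odd. Finally $A_2=\{1\}$ if $2\ex n$, and $A_2=\{\kappa_{-4}\}$ if $4\ex n$ and $q$ is even.

\begin{proof}[Proof of Corollary~\ref{princ}]
Since $f_\chi=1$ and $q$ is squarefree, we have $\nu_\chi(n)=-1$ exactly when $n\mid q$, and then $\Phi_n\nmid F_\chi$. For $n\nmid q$ the multiplicity is $\nu_\chi(n)$, and the stated condition says that there is no good character. Multiplicity $2$ requires in addition that all admissible characters be odd. By the above, this means that $n=4$ and $q$ is even. In that case $X_\chi(4)=\{\kappa_{-4}\}$, and this character fails to be good if and only if $q$ has a prime factor $\ell\equiv1\md4$.
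\end{proof}

From now on $\chi$ is primitive, so that $\chi_\ell\neq1$ for $\ell\mid q$, and $4\mid q$ if $q$ is even. The next lemma reduces Theorem~\ref{prim} to finitely many $n$.

\begin{lemma}\label{reduce}
Let $\chi$ be primitive and suppose that $X_\chi(n)$ has no good character. Then $n$ and $q$ satisfy the conditions in one of the rows below. Under those conditions $X_\chi(n)$ is as listed, where $\eta$ is as in Theorem~\ref{prim}, $\rho$ is a character of order $4$ modulo $5$, and products denote the associated primitive characters.
\[
\begin{array}{c|l|l}
n&q&X_\chi(n)\\ \hline
1,\,2&\text{any}&\{\chi\}\\
3,\,6&3\ex q&\{\chi,\ \chi\kappa_{-3}\}\\
4&4\mid q&\{\chi\kappa_{-4}\}\\
8&8\ex q&\eta\cdot\{1,\kappa_{-4}\}\\
12&4\mid q&\{\chi\kappa_{-4},\ \chi\kappa_{12}\}\\
20&4\ex q,\ 5\ex q&\eta\cdot\{1,\kappa_5,\rho,\overline\rho\}\\
24&8\ex q,\ 3\ex q&\eta\cdot\{1,\kappa_{-3},\kappa_{-4},\kappa_{12}\}\\
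36&4\ex q,\ 9\ex q&\eta\cdot\{1,\kappa_{-3}\}\cdot\{1,\chi_3^2\}\\
60&4\ex q,\ 3\ex q,\ 5\ex q&\eta\cdot\{1,\kappa_{-3}\}\cdot\{1,\kappa_5,\rho,\overline\rho\}
\end{array}
\]
\end{lemma}
\begin{proof}
For $\ell^a\ex n$ with $a\geq1$, put $A'_\ell:=A_\ell\setminus\{\chi_\ell\}$ if $\ell\mid q$, and $A'_\ell:=A_\ell$ otherwise. If $\xi=(\chi\overline\psi)^*$ and $\ell\mid q$, then
\begin{equation}\label{ram}
\xi(\ell)=0\quad\text{unless $\ell\mid n$ and $\psi_\ell=\chi_\ell$}.
\end{equation}
Call $\ell$ \emph{flexible} if $A'_\ell$ contains characters of both parities. By~\eqref{two} and the remarks following it, $\ell$ is flexible except in the cases
\begin{equation}\label{rigid}
\ell^a=2;\qquad \ell^a=3,\ 3\ex q;\qquad \ell^a=4,\ 4\mid q;\qquad \ell^a=8,\ 8\ex q.
\end{equation}
The set $A'_\ell$ is empty only if $\ell^a=4$ and $4\ex q$.

Suppose first that no $A'_\ell$ is empty. If some prime were flexible, we could choose all $\psi_\ell\in A'_\ell$ so that $\xi$ is odd, and $\xi$ would be good by~\eqref{ram}. So every prime power exactly dividing $n$ is as in~\eqref{rigid}, and we are in one of the rows with $n\mid24$.

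Suppose now that $4\ex n$ and $4\ex q$, so that $\psi_2=\chi_2=\kappa_{-4}$. Choose $\psi_\ell\in A'_\ell$ for each odd $\ell\mid n$. If the resulting $\xi$ is odd, then by~\eqref{ram} we must have
\begin{equation}\label{attwo}
1=\xi(2)=\prod_{\ell\neq2}\chi_\ell(2)\overline{\psi_\ell}(2).
\end{equation}
For odd $\ell$, say that a parity \emph{varies at $\ell$} if $\psi_\ell(2)$ is not constant on the elements of $A'_\ell$ of that parity. Then~\eqref{attwo} has two consequences.
\begin{enumerate}
\item[(1)] There is no odd $\ell\mid n$ at which both parities vary.
\item[(2)] If a parity varies at an odd $\ell\mid n$, then no other odd prime dividing $n$ is flexible.
\end{enumerate}
Indeed, otherwise we could fix the other components so that $\xi$ is odd when $\psi_\ell$ has a varying parity, and $\xi(2)$ would take two values.

We claim that both parities vary if $\ell^a$ is odd and different from $3,5,9$. Let $\ell\geq5$. The elements of $A_\ell$ of a given parity form a union of cosets of the group of even characters modulo $\ell$. On each coset $\psi_\ell(2)$ takes $o_\ell$ values, where $o_\ell$ is the order of $2$ in $(\Z/\ell\Z)^\times/\{\pm1\}$. For $\ell\geq7$ we have $o_\ell\geq3$. For $\ell=5$ and $a\geq2$ we have $o_5=2$, and there are at least two cosets. In either case two values remain after one character is removed. If $\ell=3$ and $a\geq3$, then $A_3$ has at least six elements of each parity. Their values at $2$ are distinct, because $2$ is a primitive root modulo $3^a$. This proves the claim, and (1) gives $n\mid180$.

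Let $\ell^a\in\{5,9\}$. Again $2$ is a primitive root. By~\eqref{two} both parities vary unless $\chi_\ell$ was removed from $A_\ell$, which requires $\ell^a\ex q$, and even then one parity varies. So (1) gives $\ell^a\ex q$, and (2) says that no other odd prime dividing $n$ is flexible. By~\eqref{rigid} this excludes $n=180$, and forces $3\ex q$ if $n=60$. We are left with the rows $n=4,12,20,36,60$.

The last column follows from the definition of $X_\chi(n)$. Here we use that the characters of conductor $8$ are $\chi_2$ and $\chi_2\kappa_{-4}$ if $8\ex q$, and that those of conductor $9$ are $\chi_3^{\pm1}$ and $\chi_3^{\pm1}\kappa_{-3}$ if $9\ex q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prim}]
As $\chi$ is primitive and $n\neq q$, Theorem~\ref{gen} gives $\nu_\chi(n)\geq0$, with equality outside the rows of Lemma~\ref{reduce}. We go through these rows. By~\eqref{ram}, only primes dividing $(n,q)$ can prevent an odd character from being good.

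For $n=1,2$ the character $\chi$ is either good or even, which gives (a). For $n=4$ the only character is even when $\chi$ is odd, which gives (c). When $\chi$ is even it is odd, and it is good unless $4\ex q$ and $\eta(2)=1$; in that case $\nu_\chi(4)=2$.

In the other rows $X_\chi(n)$ contains an even character. So $\nu_\chi(n)$ is $0$ or $1$ according to whether a good character exists or not.

\emph{$n=3,6$.} If $\chi$ is odd, it is good. Otherwise the odd character is $\chi\kappa_{-3}$, and only its value at $3$ matters. This gives (b).

\emph{$n=8$.} If $\eta$ is even, then $\eta\kappa_{-4}$ is good. Otherwise the odd character is $\eta$, and we get (d).

\emph{$n=12$.} Condition (e) says exactly that the odd character is not good.

\emph{$n=20$.} If $\eta$ is even, then $\eta\rho$ and $\eta\overline\rho$ vanish at $5$ and differ at $2$, so one of them is good. If $\eta$ is odd, the odd characters are $\eta\kappa_5$ and $\eta$. The first fails to be good when $\eta(2)=-1$. Given this, the second fails when $\eta(5)=1$. This is (f).

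\emph{$n=24$.} If $\eta$ is odd, then $\eta\kappa_{12}$ is good. If $\eta$ is even, the odd characters are $\eta\kappa_{-3}$ and $\eta\kappa_{-4}$. They fail to be good when $\eta(2)=-1$ and $\eta(3)=-1$, respectively. This is (g).

\emph{$n=36$.} Note that $\chi_3^2(2)=\chi_3(4)\neq1$. If $\eta$ is even, the two odd characters vanish at $3$ and differ at $2$, so one of them is good. If $\eta$ is odd, then $\eta\chi_3^2$ fails to be good when $\eta(2)\chi_3(4)=1$. In that case $\eta(2)\neq1$, so $\eta$ fails when $\eta(3)=1$. This is (h).

\emph{$n=60$.} Here a good character always exists. If $\eta$ is odd, then one of $\eta\kappa_{-3}\rho$ and $\eta\kappa_{-3}\overline\rho$ is good. If $\eta$ is even and $\eta(2)\neq1$, then $\eta\kappa_{-3}\kappa_5$ is good. If $\eta$ is even and $\eta(2)=1$, then $\eta\rho$ and $\eta\overline\rho$ take the values $\pm i$ at $2$ and differ at $3$, so one of them is good.
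\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}]
By Lemma~\ref{galois} it suffices to rewrite Theorem~\ref{prim} for $\chi=\kappa_\Delta$. Recall that an odd fundamental discriminant $d$ satisfies $d\equiv1\md4$, and that $\kappa_d(2)$ is $1$ or $-1$ according as $d\equiv1$ or $5\md8$.

If $4\ex D$, then $(\chi\kappa_{-4})^*=\kappa_{-\Delta/4}$. Its value at $2$ is $1$ for $\Delta\equiv28\md{32}$ and $-1$ for $\Delta\equiv12\md{32}$. This gives the case $\nu=2$ and, since $\kappa_{-3}(2)=-1$, the part of (e) with $\ell=2$. The part of (e) with $\ell=3$ requires $\Delta<0$ and $12\mid\Delta$. Then $\xi$ is $\kappa_{\Delta/12}$ or $\kappa_{\Delta/3}$, and $\xi(3)=1$ means $\Delta\equiv3\md9$, that is, $\Delta\equiv12\md{36}$.

Cases (a) and (c) are immediate, and (b) says that $\Delta>0$ and $-\Delta/3\equiv1\md3$. In (d), (f) and (g) we have $\eta=\kappa_d$ with $|d|=D/n$. The conditions become
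\[
D/8\equiv7\md8,\qquad D/20\equiv11,19\md{40},\qquad D/24\equiv5\md{24},
\]
respectively. Case (h) does not occur, as $9\nmid\Delta$.
\end{proof}

It remains to prove Theorem~\ref{other}. For $n\geq3$ with $p\nmid n$ and for $\chi$ modulo $p$, put
\[
T_n(\chi):=\sum_{\substack{|r|<np/2\\ r\equiv1\md n}}\chi(r)w(r),\qquad
w(r):=\frac{\cot(\pi r/np)}{\cot(\pi/np)}.
\]
We have $w(1)=1$, and $|w(r)|\leq1/|r|$ because $x\cot x$ decreases on $(0,\pi/2)$. The integers $r$ in the sum are distinct modulo $p$.

\begin{lemma}\label{cot}
Let $\chi$ be non-principal modulo $p$, and let $F_\chi(\zeta)=0$ with $\zeta$ of order $n\geq3$. Then $p\nmid n$, and $T_n(\sigma\circ\overline\chi)=0$ for some $\sigma\in\Gal(\overline\Q/\Q)$ depending only on $\zeta$ and $p$.
\end{lemma}
\begin{proof}
If $p\mid n$, then $\zeta$ has degree at least $p-1$ over $\Q(\e(1/(p-1)))$. This is impossible, since $F_\chi(x)/x$ has degree $p-2$ and has coefficients in that field. So we may choose $b$ with $bp\equiv1\md n$, and $\sigma$ with $\sigma(\zeta)=\e(b/n)$. Then $\theta:=\sigma\circ\chi$ satisfies $G_\theta(\e(b/n))=0$. The finite Fourier expansion of $\theta$ gives
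\[
G_\theta(x)=\frac{\tau(\theta)}p\sum_{m\md p}\frac{\overline\theta(-m)}{1-x\e(m/p)}.
\]
Since $1/(1-\e(y))=\frac12+\frac i2\cot\pi y$ and $\sum_m\overline\theta(m)=0$, we obtain
\[
\sum_{m\md p}\overline\theta(m)\cot\Bigl(\pi\frac{bp+mn}{np}\Bigr)=0.
\]
Here $r=bp+mn$ runs over the classes modulo $np$ that are $1$ modulo $n$, and $\overline\theta(m)=\theta(n)\overline\theta(r)$. The class of $np/2$, if it occurs, contributes $0$. Hence $T_n(\overline\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
Let $Y_n$ be the set of non-principal $\chi$ modulo $p$ with $T_n(\chi)=0$. By Lemma~\ref{cot}, a zero of order $n\geq3$ can occur only if $p\nmid n$ and $Y_n\neq\emptyset$, and
\begin{equation}\label{union}
|E(p)|\leq\sum_{n\geq3,\ p\nmid n}\varphi(n)|Y_n|.
\end{equation}

Let $\chi\in Y_n$. Isolating the term $r=1$ and using $|1+jn|\geq(n-1)|j|$, we find
\[
1\leq\frac2{n-1}\sum_{1\leq j\leq p/2}\frac1j\leq\frac{2\log p+1}{n-1},
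\]
so $n\leq2\log p+2$. Next, for a character $\theta$ modulo $M$, the sum $\sum_{r=1}^{M-1}\theta(r)\cot(\pi r/M)$ equals $2ML(1,\theta)/\pi$ if $\theta$ is odd, and $0$ if $\theta$ is even. Detecting the condition $r\equiv1\md n$ by characters, we turn $T_n(\chi)=0$ into
\[
\sum_{\substack{\psi\md n\\ \chi\psi\text{ odd}}}L(1,\chi\psi)=0.
\]
This is a sum over $\varphi(n)/2\geq1$ distinct non-principal characters modulo $np$, so it would answer Baker's question negatively.

Finally we estimate~\eqref{union}. By the Hausdorff--Young inequality on $(\Z/p\Z)^\times$,
\[
\frac{|Y_n|}{p-1}\leq\frac1{p-1}\sum_{\chi\md p}|T_n(\chi)-1|^4
\leq\Bigl(\sum_{j\neq0}|1+jn|^{-4/3}\Bigr)^3\ll n^{-4}.
\]
The terms with $n>N$ in~\eqref{union} therefore contribute $O(p/N^2)$. So it is enough to show that $|Y_n|=o(p)$ for each fixed $n\geq3$.

Fix $R\geq1$, and let $S(\chi):=\sum\chi(r)/r$, summed over $|r|\leq R$ with $r\equiv1\md n$. For fixed $r$ we have $w(r)\to1/r$ as $p\to\infty$. By orthogonality,
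\begin{equation}\label{ltwo}
\limsup_{p\to\infty}\frac1{p-1}\sum_{\chi\md p}|T_n(\chi)-S(\chi)|^2\leq\sum_{|r|>R}\frac1{r^2}\ll\frac1R.
\end{equation}
A fixed rational number other than $1$ is not congruent to $1$ modulo large $p$. By Weyl's criterion, $\chi(-1)$ and the $\chi(\ell)$ with $\ell\leq R$ therefore converge in joint distribution to a uniform sign $\varepsilon$ and uniform points $z_\ell$ of the unit circle, all independent. Thus $S(\chi)$ converges in distribution to a random variable $\mathbf S$. For each $\varepsilon$ this is a polynomial in the $z_\ell$, and its constant term is $1$ because $-1\not\equiv1\md n$.

Jensen's formula, applied in each variable in turn, gives $\mathbb E\log|\mathbf S|\geq0$. The numbers $|r|$ in the sum are distinct, so
\[
\mathbb E\max(0,\log|\mathbf S|)\leq\mathbb E|\mathbf S|^2\leq\frac{\pi^2}6<2.
\]
It follows that $\mathbb P(|\mathbf S|\leq\delta)\leq2/\log(1/\delta)$ for $0<\delta<1$. If $\chi\in Y_n$, then $|S(\chi)|\leq\delta$ or $|T_n(\chi)-S(\chi)|>\delta$. Together with~\eqref{ltwo}, this gives
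\[
\limsup_{p\to\infty}\frac{|Y_n|}{p-1}\leq\frac2{\log(1/\delta)}+O\Bigl(\frac1{R\delta^2}\Bigr).
\]
Letting $R\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\end{document}
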